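# Exact minimax change-point detection for random walks and Lévy processes under a local false-alarm constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observed random walk or Lévy process changes its law at an unknown time. We seek the alarm with the smallest worst-case delay, in the sense of Lorden or of Pollak, when the conditional probability of a false alarm in every window of length $m$ may not exceed $\alpha$. We solve this problem exactly, for all $m$ and $\alpha$ and every pair of locally equivalent laws. The optimal rule applies a fixed barrier to a CUSUM or Shiryaev–Roberts statistic that is discounted at rate $\lambda=-m^{-1}\log(1-\alpha)$ and started from a $\lambda$-invariant distribution. A multi-dimensional version covers finitely many post-change laws and detection within a deadline. For Lorden's criterion we express the barrier and the initial distribution through an Esscher transform. For Brownian motion both solutions are given in closed form.

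## 1. Introduction

The standard procedures for signalling a change in the distribution of a stream of data are the CUSUM rule of Page [14] and the rule of Shiryaev [22] and Roberts [20]. Lorden [10] and Pollak [17] judged such procedures by a worst-case expected delay, subject to a lower bound on the mean time to a false alarm. Under that constraint CUSUM is exactly optimal for Lorden's criterion. This was proved by Moustakides [13] for independent observations, by Beibel [3] and Shiryaev [23] for Brownian motion, and by Figueroa-López and Ólafsson [6] for Lévy processes. For his own criterion, Pollak showed that the Shiryaev–Roberts rule with a quasi-stationary start is optimal up to a vanishing error. Polunchenko and Tartakovsky [18] showed that it need not be exactly optimal, and Tajer [24] has recently treated the nonasymptotic problem by rules with time-dependent weights and boundaries.

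A long mean time to a false alarm does not rule out a high probability of a false alarm in a given period; see Mei [12]. Lai [9] therefore bounded this probability in every window of fixed length, and Tartakovsky [26] bounded its conditional version; see also the monograph [27].

To state the resulting problem, write $P$ for the law without a change, $P_s$ for the law with a change at time $s$, and $\mathcal G_s$ for the information available at time $s$. The criteria of Lorden and Pollak for an alarm time $T$ are
$$
J_L(T)=\sup_{s\ge0}\operatorname{ess\,sup}E_s[T-s\mid\mathcal G_s,\,T>s],\qquad J_P(T)=\sup_{s\ge0}E_s[T-s\mid T>s].
$$

**Definition 1.1.** Given $m>0$, $\alpha\in(0,1)$ and $J\in\{J_L,J_P\}$, the *local minimax detection* (LMD) problem is to minimize $J(T)$ over all, possibly randomized, alarm times $T>0$ with
$$
P(T\le s+m\mid T>s)\le\alpha\qquad\text{for all }s\ge0. \tag{1.1}
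$$

Pergamenchtchikov and Tartakovsky [15, Section 2] describe this formulation, with $J_P$, as more natural than the finite-horizon modification that they solve asymptotically for dependent data. To our knowledge, the published optimality results under (1.1) for either criterion are all asymptotic as $\alpha\to0$, even for Brownian motion. We give an exact solution for both criteria, with no moment or smoothness assumptions.

Our starting point is an idea of Davis and Pistorius [4]. To give a first-passage time a prescribed law, they keep the barrier fixed and draw the initial state from a $\lambda$-invariant distribution. They compute this distribution by an Esscher transform that extends fluctuation identities to the negative killing rate $-\lambda$.

We use both parts of this idea. The random start, which Pollak had used to equalize delays, makes the false-alarm time exactly exponential, so that (1.1) holds with equality. The negative rate determines the statistic. We give the change-point $s$ the weight $e^{\lambda s}$, which is Shiryaev's exponential prior with its sign reversed. This replaces the log-likelihood ratio $X_t$ by $Z_t=X_t-\lambda t$. Since $E[e^{Z_t}]=e^{-\lambda t}$, the post-change law is itself an Esscher transform associated with the rate $-\lambda$. Optimality then follows from an extremal property: among all ways of killing the statistic at rate $\lambda$, a barrier leaves the stochastically smallest distribution.

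Section 2 contains the two main results, Theorems 2.2 and 2.6, the proof of the first, and examples. Section 3 gives the multi-dimensional version, and Section 4 proves Theorem 2.6. The Esscher representation is derived in Section 5 and evaluated in Section 6 for spectrally negative processes.

## 2. LMD problem formulation and main results

Time runs through $\mathbb T=\mathbb N=\{0,1,\dots\}$ or $\mathbb T=\mathbb R_+$. In the first case $m$ is an integer and $\int_s^\infty dt$ means $\sum_{t\ge s}$. Let $\mathbf G=(\mathcal G_t)$ be a filtration, satisfying the usual conditions if $\mathbb T=\mathbb R_+$, such that $\mathcal G_0$ carries a uniform random variable $U$.

Under $P$, let $X$ be a $\mathbf G$-random walk or $\mathbf G$-Lévy process with $X_0=0$ and $E[e^{X_t}]=1$. The measure $P_s$ has density $e^{X_t-X_s}$ on $\mathcal G_t$ for $t\ge s$. This covers independent observations whose law changes to an equivalent one, and Lévy observations whose law changes to a locally equivalent Lévy law (Sato [21, Section 33]).

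A *rule* is specified by its *survival process* $q$, which is adapted, nonincreasing, right-continuous and $[0,1]$-valued, with $q_0=1$. The alarm time is $T=\inf\{t:q_t\le U'\}$, where $U'$ is a further independent uniform variable. Ordinary stopping times correspond to $q_t=\mathbf 1_{\{T>t\}}$. Put
$$
\Delta_s=E_s[(T-s)^+\mid\mathcal G_s]=E\Big[\int_s^\infty e^{X_t-X_s}q_t\,dt\,\Big|\,\mathcal G_s\Big]. \tag{2.1}
$$
Then $J_L(T)$ is the least $c$ such that $\Delta_s\le cq_s$ a.s. for every $s$, and $J_P(T)$ is the least $c$ such that $E[\Delta_s]\le cE[q_s]$ for every $s$.

Fix $\lambda=-m^{-1}\log(1-\alpha)$. Condition (1.1) gives $P(T>km)\ge e^{-\lambda km}$ for $k\in\mathbb N$, and hence
$$
\int_0^\infty e^{\lambda t}P(T>t)\,dt=\infty. \tag{2.2}
$$
Our lower bounds use only this weaker condition.

Each criterion has its own statistic. With $Z_t=X_t-\lambda t$, we set in continuous time
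$$
R_t=e^{Z_t}\Big(R_0\vee\sup_{s\le t}e^{-Z_s}\Big)\ \text{ for }J_L,\qquad
R_t=e^{Z_t}\Big(R_0+\int_0^te^{-Z_s}ds\Big)\ \text{ for }J_P, \tag{2.3}
$$
where $R_0\ge1$ and $R_0\ge0$, respectively. In discrete time we write $\rho=e^{-\lambda}$ and $\Lambda_n=e^{X_n-X_{n-1}}$, take $R_0\ge0$, and set
$$
R_n=\rho\,g(R_{n-1})\Lambda_n,\qquad g(r)=r+w(r),\qquad
w(r)=\begin{cases}(1-r)^+&\text{for }J_L,\\ 1&\text{for }J_P.\end{cases} \tag{2.4}
$$
For $\lambda=0$ these would be the CUSUM and Shiryaev–Roberts statistics. A geometric factor also appears in Poor [19], where it comes from an exponential penalty on the delay.

A superscript on $P$ or $E$ indicates the value or law of the $\mathcal G_0$-measurable variable $R_0$. We write $R_t^*=\sup_{s\le t}R_s$ and $\nu(f)=\int f\,d\nu$.

**Definition 2.1.** A rule is a *barrier rule* with level $b$ and initial distribution $\mu$ if $R_0\sim\mu$ and
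$$
\mathbf 1_{\{R^*_t<b\}}\le q_t\le\mathbf 1_{\{R^*_t\le b\}},\qquad t\in\mathbb T. \tag{2.5}
$$
It is *$\lambda$-invariant* if, for all bounded measurable $f$,
$$
E[f(R_t)q_t]=e^{-\lambda t}\mu(f),\qquad t\in\mathbb T. \tag{2.6}
$$

A $\lambda$-invariant rule has $P(T>t)=e^{-\lambda t}$, so it satisfies (1.1).

We begin with discrete time. Let $K$ be the transition kernel of (2.4) under $P$. For a probability measure $\nu$ on $\mathbb R_+$, define the probability measure $\Phi\nu$ by
$$
(\Phi\nu)([0,r])=\min\{1,\ \rho^{-1}(\nu K)([0,r])\}.
$$
Thus $\Phi$ takes one step, removes the top fraction $1-\rho$ of the mass and renormalizes. Such schemes are familiar from inverse first-passage and selection problems; see Anulova [1] and Durrett and Remenik [5]. Let $\mu_n=\Phi^n\delta_0$.

**Theorem 2.2.** *Let $\mathbb T=\mathbb N$ and $J\in\{J_L,J_P\}$. The measures $\mu_n$ converge weakly to a probability measure $\mu$ with bounded support. There is a $\lambda$-invariant barrier rule $T^*$ with initial distribution $\mu$ and level $b=\max\operatorname{supp}\mu$. Every rule $T$ satisfying (2.2) has*
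$$
J(T)\ge J(T^*)=d:=\frac{\mu(g)}{\mu(w)}.
$$
*In particular, $T^*$ solves the LMD problem.*

The proof uses two lemmas. We write $\preceq$ for the stochastic order, and call a probability measure $\nu$ *subinvariant* if $\rho\nu\le\nu K$ as measures.

**Lemma 2.3.** *The sequence $\mu_n$ increases in the order $\preceq$ to a probability measure $\mu$ with $\Phi\mu=\mu$. Every subinvariant $\nu$ satisfies $\mu\preceq\nu$.*

*Proof.* Since $g$ is nondecreasing and continuous, the maps $\nu\mapsto\nu K$ and $\Phi$ preserve $\preceq$ and are weakly continuous. As $\delta_0\preceq\mu_1$, the sequence increases. Since $\Phi\nu\preceq\nu K$ and $g(r)\le1+r$, the means $a_n$ of $\mu_n$ satisfy $a_{n+1}\le\rho(1+a_n)$. They are therefore bounded, so the limit $\mu$ exists and is a fixed point.

If $\nu$ is subinvariant, then $\nu([0,r])\le(\Phi\nu)([0,r])$ for all $r$, that is, $\Phi\nu\preceq\nu$. Hence $\mu_n\preceq\Phi^n\nu\preceq\nu$ for every $n$. $\square$

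The second lemma is a weighted form of the Krylov–Bogolyubov averaging argument.

**Lemma 2.4.** *Let $R$ be a $\mathbf G$-Markov chain on $\mathbb R_+^\ell$ with Feller kernel $K$, started at a point $r$. For each $j$, let $q^j$ be an adapted, nonincreasing, $[0,1]$-valued sequence that vanishes after some deterministic time. Define*
$$
M_j=\sum_n\rho^{-n}E[q^j_n],\qquad\nu_j(f)=M_j^{-1}\sum_n\rho^{-n}E[f(R_n)q^j_n].
$$
*If $M_j\to\infty$, then every weak limit point of $(\nu_j)$ is subinvariant.*

*Proof.* Let $f\ge0$ be bounded and continuous. Since $q_n^j\le q_{n-1}^j$,
$$
M_j\nu_j(f)\le f(r)+\sum_{n\ge1}\rho^{-n}E[Kf(R_{n-1})q^j_{n-1}]=f(r)+\rho^{-1}M_j\nu_j(Kf).
$$
Divide by $M_j$ and pass to the limit. $\square$

*Proof of Theorem 2.2.* Induction in (2.4) gives
$$
\rho^{-n}g(R_n)=R_0e^{X_n}+\sum_{k=0}^n\rho^{-k}w(R_k)e^{X_n-X_k}. \tag{2.7}
$$
For $J_L$ this is a discounted version of an identity used by Moustakides [13].

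*Lower bound.* Let $T$ satisfy (2.2) and $J(T)<\infty$. Start $R$ at $0$, and form $M_N$ and $\nu_N$ from the sequences $q_n\mathbf 1_{\{n<N\}}$. By (2.7) and (2.1),
$$
M_N\nu_N(g)\le\sum_{k<N}\rho^{-k}E[w(R_k)\Delta_k]\le J(T)\,M_N\nu_N(w).
$$
The last inequality holds for $J_L$ because $w\ge0$, and for $J_P$ because $w$ is constant.

As $w\le1$ and $g(r)\ge r$, the family $(\nu_N)$ is tight. By (2.2), $M_N\to\infty$, so Lemmas 2.3 and 2.4 show that any limit point $\nu$ satisfies $\mu\preceq\nu$. The function $g$ is nondecreasing, while $w$ is nonincreasing, bounded and continuous. Fatou's lemma gives
$$
\mu(g)\le\nu(g)\le J(T)\nu(w)\le J(T)\mu(w).
$$
The rule $q_n=\rho^n$ has $J=(1-\rho)^{-1}$, and $g\ge1$. Hence $\mu(w)>0$ and $d\le(1-\rho)^{-1}$. For general $T$ we obtain $J(T)\ge d$.

*Construction.* Let $b=\inf\{r:(\mu K)([0,r])\ge\rho\}<\infty$. The identity $\Phi\mu=\mu$ says that $b=\max\operatorname{supp}\mu$ and
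$$
\rho\,\mu(dr)=\kappa(r)(\mu K)(dr),\qquad\kappa=\mathbf 1_{[0,b)}+p\mathbf 1_{\{b\}}, \tag{2.8}
$$
for some $p\in[0,1]$. We take $p=1$ if $\mu K$ has no atom at $b$. Define $T^*$ by $R_0\sim\mu$ and $q_n=\prod_{i=1}^n\kappa(R_i)$. Then (2.5) is clear, and (2.6) follows from (2.8) by induction.

*Upper bound.* Put
$$
D_j(r)=E^r\Big[e^{X_j}\prod_{i=1}^j\kappa(R_i)\Big],\qquad D=\sum_{j\ge0}D_j.
$$
The Markov property gives $\Delta_k=q_kD(R_k)$ for $T^*$. Multiply (2.7) by $q_n$, drop the term containing $R_0$, and take expectations. By (2.6) this yields $\mu(g)\ge\sum_{j\le n}\mu(wD_j)$, so
$$
\mu(wD)\le\mu(g). \tag{2.9}
$$
For $J_P$, (2.6) and (2.9) give $J_P(T^*)=\mu(D)\le d$.

For $J_L$, the function $D$ is nonincreasing, since $\kappa$ is nonincreasing and $R_i$ is nondecreasing in $R_0$. Also $D$ is constant on $[0,1]$, outside which $w$ vanishes. Thus (2.9) reads $D(0)\mu(w)\le\mu(g)$, and
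$$
J_L(T^*)\le D(0)\le d. \tag{2.10}
$$
Since $T^*$ satisfies (2.2), equality holds in both cases. $\square$

For Lorden's criterion the random start can be exchanged for a moving barrier, of the kind used in quality control to hold the alarm rate constant [11].

**Corollary 2.5.** *Suppose that $\Lambda_1$ has no atoms and $J=J_L$. Let $R_0=0$ and $b_n=\max\operatorname{supp}\mu_n$. Then the nonrandomized rule $T=\inf\{n\ge1:R_n>b_n\}$ also solves the LMD problem.*

*Proof.* By induction, $P(R_n\in\cdot\,,T>n)=\rho^n\mu_n$, so (1.1) holds. Since $b_n\le b$ and $p=1$, we have $\Delta_k\le D(R_k)\mathbf 1_{\{T>k\}}\le d\,\mathbf 1_{\{T>k\}}$. $\square$

The solution in continuous time has the same form.

**Theorem 2.6.** *Let $\mathbb T=\mathbb R_+$ and $J\in\{J_L,J_P\}$. There is a $\lambda$-invariant barrier rule $T^*$ for the statistic (2.3), with a finite level $b$, such that $J(T)\ge J(T^*)$ for every rule $T$ satisfying (2.2). In particular, $T^*$ solves the LMD problem. For $J_P$, the minimax delay is the mean of the initial distribution of $T^*$.*

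Under a regularity condition, which holds whenever $X$ has unbounded variation, $T^*$ is simply the first passage time of $R$ above $b$ (Lemma 5.2).

### 2.1. Examples

Suppose that a standard Brownian motion acquires a drift $\theta\ne0$. Put $I=\theta^2/2$ and $\varepsilon=\lambda/I$. We show in Section 6 that, for Lorden's criterion,
$$
\log b=\frac{\log(1/\varepsilon)}{1-\varepsilon},\qquad J_L(T^*)=\frac{\varepsilon-1-\log\varepsilon}{I(1-\varepsilon)^2}, \tag{2.11}
$$
and $\log(b/R_0)$ has density $\varepsilon(e^x-e^{\varepsilon x})/(1-\varepsilon)$ on $(0,\log b)$. At $\varepsilon=1$ these expressions are read as limits. For Pollak's criterion, $b=1/\lambda$ and
$$
\mu([0,r])=\Big(\frac{e^{1-1/(\lambda r)}}{\lambda r}\Big)^{\varepsilon}\quad(0<r\le b),\qquad
J_P(T^*)=\frac1I\int_0^\infty u(1+u)^{\varepsilon-2}e^{-\varepsilon u}\,du. \tag{2.12}
$$

The discounting cannot be omitted. For $\varepsilon=1$, (2.11) gives the delay $0.5/I$. Page's rule, from any initial state, can satisfy (2.2) only if its logarithmic threshold $a$ is at least $2\pi/(3\sqrt3)$. This is the first zero of the solution of $f''-f'+f=0$ with $f(0)=1$ and $f'(0)=0$. Its delay $(e^{-a}+a-1)/I$ then exceeds $0.507/I$.

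In discrete time, take exponential observations whose mean is halved, so that $\Lambda_1$ is uniform on $(0,2)$. Let $\rho=1/2$ and $J=J_P$. If $\nu$ is carried by $[0,1]$, then $\nu K$ has the constant density $\int(1+r)^{-1}\nu(dr)\ge1/2$ on $(0,1)$. Hence $\mu$ is uniform on $(0,b)$, where $\log(1+b)=1/2$. The minimax delay is $(1+\sqrt e)/2\approx1.32436$. Pollak's rule with the same false-alarm distribution has delay $1.33275$ [18, Section 3].

## 3. Multi-dimensional LMD

Let $\mathbb T=\mathbb N$. Let $(A_n,B_n)$ be adapted and identically distributed, with $(A_n,B_n)$ independent of $\mathcal G_{n-1}$. Here $A_n$ is an $\ell\times\ell$ matrix and $B_n$ is a row vector, both with nonnegative integrable entries. For $k<n$ put $L_{k,n}=B_{k+1}A_{k+2}\cdots A_n$. A rule has the risk vector $\mathcal J(T)$ with coordinates
$$
\mathcal J^i(T)=\sup_{k:\,E[q_k]>0}\frac{\sum_{n>k}E[L^i_{k,n}q_n]}{E[q_k]},\qquad i=1,\dots,\ell.
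$$
Two cases are of particular interest.

(a) *Several post-change laws.* Let $\Lambda_n^i$ be the likelihood ratio of the $i$th law. Take $B_n=(\Lambda_n^1,\dots,\Lambda_n^\ell)$ and $A_n=\operatorname{diag}(B_n)$. Then $1+\mathcal J^i$ is Pollak's criterion for the $i$th law.

(b) *Detection within a deadline.* Suppose that the $i$th observation after the change has likelihood ratio $\Lambda^i$. Take $B_n=(\Lambda_n^1,0,\dots,0)$ and $(A_n)_{i-1,i}=\Lambda_n^i$, with all other entries zero. Then $\mathcal J^i(T)=\sup_kP_k(T>k+i\mid T>k)$.

Criteria of type (b) are used for transient changes [7]. Tajer and Heydari [25] optimize an average of such probabilities under a constraint on the mean time to a false alarm.

The statistic is now $R_n=\rho(B_n+R_{n-1}A_n)$, whose kernel $K$ is Feller. Let $\mathcal M$ be the set of subinvariant probability measures on $\mathbb R_+^\ell$ with finite mean vector $\bar\nu=\int r\,\nu(dr)$. With inequalities read coordinatewise, set
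$$
\mathcal V=\{v\in\mathbb R^\ell:\ v\ge\bar\nu\text{ for some }\nu\in\mathcal M\}.
$$

**Theorem 3.1.** (i) *The set $\mathcal V$ is closed and convex. It contains $\mathcal J(T)$ for every rule with finite risks that satisfies (2.2).*

(ii) *For each $v\in\mathcal V$ there are an initial distribution $\mu$, an increasing convex set $\Gamma\subset\mathbb R_+^\ell$ and a rule $T^*$ such that $P(T^*>n)=\rho^n$ and $\mathcal J(T^*)\le v$. This rule never stops when $R_n\notin\Gamma$ and always stops when $R_n$ lies in the interior of $\Gamma$.*

By compactness, a rule of this form minimizes $\max_i\mathcal J^i$ under (1.1) in case (a), and minimizes $\mathcal J^\ell$ under (1.1) in case (b).

*Proof.* (i) Convexity is clear. Closedness follows from tightness, the Feller property and Fatou's lemma. The counterpart of (2.7) is
$$
\rho^{-n}R_n=R_0A_1\cdots A_n+\sum_{k<n}\rho^{-k}L_{k,n}. \tag{3.1}
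$$
With $R_0=0$ and $\nu_N$ as before, this gives $\bar\nu_N\le\mathcal J(T)$. By Lemma 2.4, a limit point $\nu$ belongs to $\mathcal M$, and $\bar\nu\le\mathcal J(T)$.

(ii) Choose $v^*\in\mathcal V$ with $v^*\le v$ and the smallest possible sum of coordinates. Then $v^*=\bar\mu$ for some $\mu\in\mathcal M$. Let $\kappa=\rho\,d\mu/d(\mu K)\in[0,1]$, and define $T^*$ by $R_0\sim\mu$ and $q_n=\prod_{i=1}^n\kappa(R_i)$.

Identity (2.6) holds as before, so $E[L_{k,n}q_n]=\rho^kE[L_{0,n-k}q_{n-k}]$. Multiplying (3.1) by $q_n$, taking expectations and letting $n\to\infty$, we obtain
$$
\mathcal J(T^*)=\sum_{j\ge1}E[L_{0,j}q_j]\le\bar\mu\le v.
$$

It remains to find the form of $\kappa$. The point $\bar\mu$ lies on the boundary of the increasing convex set $\mathcal V$. Hence there is a probability vector $\pi$ with $\pi\cdot\bar\mu\le\pi\cdot\bar\nu$ for all $\nu\in\mathcal M$. For $\delta>0$ and $\mathbf e=(1,\dots,1)$, put
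$$
c_\delta(r)=\pi\cdot\bar\mu-\delta-(\pi+\delta\mathbf e)\cdot r,\qquad
V_\delta(r)=\sup_\sigma E^r\Big[\sum_{n<\sigma}\rho^{-n}c_\delta(R_n)\Big],
$$
where $\sigma\ge0$ ranges over bounded $\mathbf G$-stopping times.

We claim that $V_\delta$ is finite. Otherwise choose $\sigma_j$ with positive rewards tending to infinity, and apply Lemma 2.4 to $q_n^j=\mathbf 1_{\{\sigma_j>n\}}$. Since $c_\delta$ is bounded above, $M_j\to\infty$. Since $\nu_j(c_\delta)\ge0$, the means $\bar\nu_j$ are bounded. A limit point $\nu$ then lies in $\mathcal M$ and satisfies $\pi\cdot\bar\nu\le\pi\cdot\bar\mu-\delta$, which is impossible.

As a supremum of nonincreasing affine functions, $V_\delta$ is convex and nonincreasing, with $0\le V_\delta\le V_\delta(0)$. Backward induction and monotone convergence give
$$
V_\delta=H_\delta^+,\qquad H_\delta=c_\delta+\rho^{-1}KV_\delta.
$$
The function $H_\delta$ is convex and nonincreasing, and $H_\delta(r+t\mathbf e)\le H_\delta(r)-t$ for $t\ge0$. Integrating its definition against $\mu$ yields
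$$
\mu(H_\delta^-)+\rho^{-1}(\mu K-\rho\mu)(H_\delta^+)=\delta(1+\mathbf e\cdot\bar\mu).
$$
Both terms on the left are nonnegative. Along $\delta=2^{-j}$ we therefore have $H_\delta^-\to0$ $\mu$-a.e. and $H_\delta^+\to0$ $(\mu K-\rho\mu)$-a.e.

Let $\Gamma=\{r:\limsup_jH_{2^{-j}}(r)\le0\}$. This set is convex and increasing. It carries $\mu K-\rho\mu$, so we may take $\kappa=1$ outside $\Gamma$. If $r$ is interior to $\Gamma$, then $r-t\mathbf e\in\Gamma$ for some $t>0$, whence $\limsup_jH_{2^{-j}}(r)\le-t$. The interior is thus $\mu$-null, and we may take $\kappa=0$ there. $\square$

## 4. Proof of Theorem 2.6

We discretize time, as is done in [6] for the classical constraint, and use weak compactness of survival processes in the manner of Baxter and Chacon [2].

*Step 1: lower bound.* For $h=2^{-j}$, apply Theorem 2.2 to the random walk $(X_{nh})$ with $\rho=e^{-\lambda h}$. Let $d_h$ be $h$ times the resulting minimax delay. Then $d_h\le h/(1-e^{-\lambda h})$, so the $d_h$ are bounded.

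If $T$ satisfies (2.2), the restriction of its survival process to $h\mathbb N$ satisfies the discrete version of (2.2). Since $t\mapsto E[e^{X_t-X_s}q_t\mid\mathcal G_s]$ is nonincreasing, we have for $s\in h\mathbb N$
$$
h\sum_{nh\ge s}E[e^{X_{nh}-X_s}q_{nh}\mid\mathcal G_s]\le hq_s+\Delta_s.
$$
Theorem 2.2 therefore gives
$$
d_h\le J(T)+h. \tag{4.1}
$$

*Step 2: the levels are bounded.* Transform the statistic, initial distribution and level of the optimal discrete rule by $r\mapsto r\vee1$ for $J_L$, and by $r\mapsto hr$ for $J_P$. Call the results $R^h$, $\mu^h$ and $b^h$. On $h\mathbb N$ the process $R^h$ is given by (2.3), with the supremum restricted to the grid and the integral replaced by a left Riemann sum. Properties (2.5) and (2.6) still hold on the grid. Extend the survival process $q^h$ to be constant on each interval $[nh,(n+1)h)$.

For $J_P$, the measure $\mu K-\rho\mu$ in (2.8) has mass $1-\rho$ and first moment $\rho$, and it is carried by $[b,\infty)$. Hence $b^h\le h\rho/(1-\rho)\le1/\lambda$.

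For $J_L$, the process $R^h$ started at $1$ lies below $R$ started at $1$. Thus (2.10) gives
$$
d_h\ge\int_0^\infty P_0^1(R_t^*<b^h)\,dt. \tag{4.2}
$$
The integral would tend to infinity along any subsequence with $b^h\to\infty$. So the levels are bounded in this case too.

*Step 3: the limiting rule.* Pass to a subsequence along which $d_h\to d$, $b^h\to b$ and $\mu^h\to\mu$ weakly. Realize the initial values as quantile functions of $U$, so that $R_0^h\to R_0\sim\mu$ a.s. Since $Z$ is càdlàg, for every dyadic $t$ we have almost surely
$$
\max_{nh\le t}|R^h_{nh}-R_{nh}|\to0,\qquad\max_{nh\le t}R^h_{nh}\to R_t^*. \tag{4.3}
$$

Along a further subsequence, $q_t^h$ converges weakly in $L^2(P)$ to some $\hat q_t$ for every dyadic $t$. These limits are adapted, nonincreasing and $[0,1]$-valued, with $E[\hat q_t]=e^{-\lambda t}$. Set
$$
q_t=\sup\{\hat q_u:u>t,\ u\text{ dyadic}\}.
$$
This is a survival process with $E[q_t]=e^{-\lambda t}$, and $q_t=\hat q_t$ a.s. at dyadic times. Let $T^*$ be the corresponding rule. The bound $E|q_t^h-q_u^h|\le\lambda(|t-u|+h)$ and boundedness of $q^h$ imply
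$$
E[\eta q_t^h]\to E[\eta q_t]\qquad\text{for all }t\ge0\text{ and }\eta\in L^1(P). \tag{4.4}
$$
By (4.3) and (4.4), properties (2.5) and (2.6) pass to the limit at dyadic times; for (2.6) it suffices to use continuous $f$. They extend to all times by right-continuity.

*Step 4: its delay.* Let $s$ be dyadic. Take any $F\in\mathcal G_s$ for $J_L$, and $F=\Omega$ for $J_P$. For small $h$, the martingale property of $e^X$ and Theorem 2.2 give
$$
\int_s^\infty E[\mathbf 1_Fe^{X_t-X_s}q_t^h]\,dt
=h\sum_{nh\ge s}E[\mathbf 1_Fe^{X_{nh}-X_s}q_{nh}^h]\le d_hE[\mathbf 1_Fq_s^h].
$$
By (4.4) and Fatou's lemma, $E[\mathbf 1_F\Delta_s]\le d\,E[\mathbf 1_Fq_s]$. For general $s$, apply this at dyadic times decreasing to $s$, and use right-continuity and Fatou's lemma again.

Hence $J(T^*)\le d$. By (4.1), $d\le J(T)$ for every rule satisfying (2.2), including $T^*$. Finally, for $J_P$ we have $d_h=h+\int r\,\mu^h(dr)$, which converges to $\int r\,\mu(dr)$ because the supports are uniformly bounded. $\square$

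## 5. The invariant distribution under the Esscher transform

From now on $\mathbb T=\mathbb R_+$, and $b$, $\mu$ and $d$ are those of Section 4. Write $\tau=\inf\{t:R_t>b\}$.

**Assumption 5.1.** The process $Z$ enters $(0,\infty)$ immediately, almost surely.

By Rogozin's theorem this holds if $X$ has unbounded variation [8, Chapter 6]. It also holds if $Z$ has no positive jumps and does not have nonincreasing paths.

**Lemma 5.2.** *Under Assumption 5.1, $T^*=\tau$ a.s. For $J_L$ we have $b>1$ and $d=E_0^1[\tau]$.*

*Proof.* Let $\sigma=\inf\{t:R^*_t\ge b\}$, so that $\sigma\le T^*\le\tau$ by (2.5). The time $\sigma$ is the increasing limit of the passage times above $b-1/n$. As $R$ jumps only when $X$ does, quasi-left-continuity gives $R_\sigma\ge b$ on $\{\sigma<\infty\}$. Moreover, $R_{\sigma+t}\ge R_\sigma e^{Z_{\sigma+t}-Z_\sigma}$, so the strong Markov property and Assumption 5.1 give $\tau=\sigma$. The identity $\tau=\sigma$ holds from every starting point, and also under $P_0$ by local equivalence.

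For $J_L$, the value $b=1$ would give $T^*=0$, so $b>1$. Monotonicity in the starting point gives $d\le E_0^1[\tau]$. Conversely, (4.2) and Fatou's lemma give $d\ge E_0^1[\sigma]$. $\square$

The post-change law $P_0$ has density $e^{Z_t+\lambda t}$, so it is an Esscher transform of $Z$. As in [4, Section 5], the $\lambda$-invariant distribution can be obtained by reweighting a measure defined under this transform.

**Proposition 5.3.** *Suppose that Assumption 5.1 holds.*

(i) *For $J_L$, let $G(dr)=\int_0^\infty P_0^1(R_t\in dr,\ t<\tau)\,dt$. Then*
$$
\mu(dr)=\frac{r^{-1}G(dr)}{\int u^{-1}G(du)},\qquad E_0^1[R_\tau^{-1}]=\lambda\int r^{-1}G(dr). \tag{5.1}
$$

(ii) *For $J_P$, we have $E^\mu[R_\tau]=1/\lambda$.*

*Proof.* (i) Put $S_t=R_0\vee\sup_{s\le t}e^{-Z_s}$, so that $e^{\lambda t}R_t=e^{X_t}S_t$. The measure $dS_s$ on $(0,\infty)$ is carried by $\{s:R_s=1\}$. Define
$$
N_t=\int_{(0,t]}e^{X_s}\mathbf 1_{\{s<\tau\}}\,dS_s.
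$$
Let $f\ge0$ be bounded and put $u_f(t)=E_0^1[f(R_t);t<\tau]$. We use (2.6), write $S_t=R_0+\int_{(0,t]}dS_s$, and take the optional projection inside this integral. The strong Markov property gives
$$
\int rf(r)\,\mu(dr)=E_0^\mu[R_0f(R_t);t<\tau]+E^\mu\int_{(0,t]}u_f(t-s)\,dN_s. \tag{5.2}
$$
For $f=1$ the function $u_f$ is nonincreasing, and it is positive because $P^1(\tau>t)\ge P^\mu(\tau>t)>0$. Hence $E^\mu[N_t]<\infty$.

The increment $N_{t+s}-N_t$ equals $e^{\lambda t}\mathbf 1_{\{t<\tau\}}$ times the functional $N_s$ of the process restarted at time $t$. By (2.6), the nondecreasing function $t\mapsto E^\mu[N_t]$ is therefore additive, and so equals $ct$ for some constant $c$.

The first term on the right of (5.2) is at most $b\|f\|_\infty P_0^1(\tau>t)$, which tends to $0$ by Lemma 5.2. Letting $t\to\infty$ gives $r\mu(dr)=cG(dr)$. This proves the first identity, with $c^{-1}=\int r^{-1}G(dr)$.

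Since $R_\tau\ge b>1$, the process $S$ does not jump at $\tau$. The same decomposition, applied to $e^{\lambda\tau}=e^{X_\tau}S_\tau/R_\tau$, yields
$$
\lambda t=E^\mu[e^{\lambda\tau};\tau\le t]
=E_0^\mu[R_0/R_\tau;\tau\le t]+c\int_0^tE_0^1[R_\tau^{-1};\tau\le s]\,ds.
$$
Dividing by $t$ and letting $t\to\infty$ gives $\lambda=cE_0^1[R_\tau^{-1}]$.

(ii) The process $R_t-\int_0^t(1-\lambda R_s)\,ds$ is a $P^\mu$-martingale, and $\mu$ has mean $d$. Optional stopping and (2.6) give
$$
E^\mu[R_\tau;\tau\le t]+de^{-\lambda t}=d+(1-\lambda d)\frac{1-e^{-\lambda t}}{\lambda}.
$$
Let $t\to\infty$. $\square$

## 6. Spectrally negative log-likelihood ratios

Suppose that $Z$ has no positive jumps and does not have monotone paths. This includes Brownian motion, and a fall of more than $\lambda$ in the intensity of a Poisson process.

Let $\psi(z)=\log E[e^{zX_1}]$. Under $P_0$ the Laplace exponent of $Z$ is $\psi(1+z)-\lambda z$. Its scale function $W$ is the continuous increasing function on $\mathbb R_+$ with
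$$
\int_0^\infty e^{-zx}W(x)\,dx=\frac1{\psi(1+z)-\lambda z}\qquad\text{for large }z.
$$

**Proposition 6.1.** *For $J_P$, the optimal level is $b=1/\lambda$. For $J_L$, the number $a=\log b$ is the unique solution of*
$$
\lambda\int_0^ae^xW(x)\,dx=1. \tag{6.1}
$$
*In that case $\log(b/R_0)$ has density $\lambda e^xW(x)$ on $(0,a)$, and the minimax delay is $\int_0^aW(x)\,dx$.*

*Proof.* The statistic has no upward jumps, so $R_\tau=b$. The first claim follows from Proposition 5.3(ii).

For $J_L$ and $R_0=1$, the process $\log R$ is $Z$ reflected at its infimum. By Pistorius [16] (see also [8, Theorem 8.11]), its expected occupation measure under $P_0$ before passage above $a$ is $W(a-y)\,dy$ on $[0,a]$. Substitute this into (5.1) and Lemma 5.2. The solution of (6.1) is unique because $W>0$ on $(0,\infty)$. $\square$

*Proof of (2.11) and (2.12).* For Brownian motion $\psi(z)=Iz(z-1)$, so
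$$
W(x)=\frac{1-e^{-(1-\varepsilon)x}}{I(1-\varepsilon)},
$$
with $W(x)=x/I$ if $\varepsilon=1$. Equation (6.1) becomes $\varepsilon e^a=e^{\varepsilon a}$ if $\varepsilon\ne1$, and gives $a=1$ if $\varepsilon=1$. Integrating $W$ gives (2.11).

For $J_P$, the statistic is a diffusion with generator $Ir^2\partial_r^2+(1-\lambda r)\partial_r$ and speed density $\mathfrak m(r)=r^{-2-\varepsilon}e^{-1/(Ir)}$. By (2.6), $\mu$ is carried by $(0,b)$. With $\varphi(r)=1-\lambda r$, the process $e^{\lambda t}\varphi(R_t)\mathbf 1_{\{t<\tau\}}$ is a martingale. The associated Doob transform is a conservative regular diffusion on $(0,b)$ with speed density $\varphi^2\mathfrak m$.

By (2.6), $\varphi\mu$ is a finite invariant measure of this diffusion, so it is a multiple of the speed measure. Thus $\mu$ has density proportional to $\varphi\mathfrak m=I(r^2\mathfrak m)'$, which gives the distribution function in (2.12). The substitution $r=1/(\lambda(1+u))$ in its mean gives the delay. $\square$

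### 6.1. Extensions

Three related problems are not settled here. The first is Lai's unconditional window constraint, which does not imply (2.2). The second is Lorden's criterion with several post-change laws. The third concerns dependent observations, for which a $\lambda$-invariant distribution would involve the initial state of the data, and this is not at the statistician's disposal.
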